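# Finding a Cluster in a Sparse Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two versions of the problem of finding a largest cluster of diameter at most $d$ in a graph. In $d$-Club, distances are measured inside the cluster; in $d$-Clique, they are measured in the whole graph. We show that $d$-Club is solvable in polynomial time, for every fixed $d$, on every nowhere dense class, and hence on every proper minor-closed class. No other subgraph-closed class has this property unless P = NP. The algorithm extends to finding a largest induced subgraph that satisfies any fixed positive first-order sentence. With $d$ as the parameter, $d$-Club is W[1]-hard on a class of bounded expansion, whereas $d$-Clique is fixed-parameter tractable on every nowhere dense class, even if only the power graph is given.

## 1 Introduction

We consider two standard formulations of the search for a large cohesive group in a network [2, 18, 21]. The input is a graph $G$ and an integer $d\ge 1$. In the first problem, **$d$-Club**, the goal is to find a largest set $S\subseteq V(G)$ such that $G[S]$ has diameter at most $d$. In the second, **$d$-Clique**, the goal is to find a largest set whose vertices are pairwise at distance at most $d$ in $G$, that is, a maximum clique of the power $G^d$. Both problems are NP-hard for every fixed $d$ [2].

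The networks to which these problems are applied are typically sparse, so it is natural to ask which kinds of sparsity make them tractable. Bounded degeneracy is not enough, already for 2-Club [16]. On the positive side, $d$-Club is tractable on graphs of bounded treewidth [25], and hence on classes in which bounded diameter forces bounded treewidth. Among minor-closed classes, these are exactly the ones that exclude an apex graph [12]. To our knowledge, the complexity of $d$-Club was open for the remaining proper minor-closed classes, including the class of apex graphs itself.

More is known about $d$-Clique. Nešetřil, Ossona de Mendez, Pilipczuk and Zhu [24] solved it in polynomial time on every nowhere dense class. They point out that the degree of their polynomial depends on the class and on $d$, which leaves open whether this dependence can be removed.

**Results and Techniques.** We settle both questions; see Table 1.

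| | nowhere dense, $d$ fixed | nowhere dense, parameter $d$ | subgraph-closed, not nowhere dense |
|---|---|---|---|
| $d$-Club | **P** | **W[1]-hard** on some class | **NP-hard** for some $d$ |
| $d$-Clique | P [24] | **FPT** | **NP-hard** for some $d$ |

*Table 1: The complexity of the two problems. Entries in bold are proved here.*

Our algorithms adapt the *iterative sunflower harvesting* that Eiben, Ganian, Kanj, Ordyniak and Szeider [11] introduced for clusters of Boolean vectors. Their method has two steps. First, a maximal cluster is *saturated*: if it contains a large sunflower, then it contains every vector that behaves like a petal. It is therefore described by boundedly many sunflower cores. Second, an optimal cluster takes up a fixed fraction of the remaining candidates, so the next core is a popular one, and there are few popular cores to branch on.

**(1)** We solve $d$-Club in polynomial time on every nowhere dense class (Corollary 5). More generally, for every positive first-order sentence, a graph from such a class has polynomially many maximal induced subgraphs that satisfy the sentence, and they can be listed in polynomial time (Theorem 4). This carries out the first step of the method. The difficulty is that distances depend on the unknown solution, so that discarding one vertex can disqualify arbitrarily many others. We therefore build the sunflowers inside the solution and saturate it by a fixed-point computation.

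**(2)** We show that $d$-Club parameterized by $d$ is W[1]-hard on one fixed class of bounded expansion (Theorem 9). The exponent in (1) must therefore depend on $d$, unless FPT = W[1].

**(3)** On every subgraph-closed class that is not nowhere dense, both problems are NP-hard for some $d$ (Theorem 10). Together with (1), this gives a dichotomy.

**(4)** For $d$-Clique both steps of the method work (Theorem 16). Let $H$ be an induced subgraph, with $n$ vertices and $m$ edges, of the $d$-th power of a graph from a nowhere dense class. Given only $H$, we find a maximum clique deterministically in time $O(n^{\varepsilon}\omega(H)(n+m))$. A randomized version takes expected time $O(n^{\varepsilon}(n+m))$, and $O(n+m)$ if the class has bounded expansion.

**Related Work.** The problem $d$-Club is fixed-parameter tractable in $d$ plus the solution size [26], and Golovach et al. [14] classified it on several dense classes. Testing whether a club is inclusion-wise maximal is intractable in general [19]. The work closest to (1) and (2) is that of Hartung, Komusiewicz, Nichterlein and Suchý [16], who proved that 2-Club is in XP and W[1]-hard when parameterized by the $h$-index. Graphs of bounded $h$-index have bounded expansion, so (1) extends their polynomial-time result. Our reduction is in the spirit of theirs, but keeps the class fixed.

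First-order model checking is fixed-parameter tractable on nowhere dense classes [15], and now on all monadically dependent classes [7]. By (2), no meta-theorem with such a running time can capture $d$-Club unless FPT = W[1]. Our Lemma 2 uses Splitter's strategy from [15], and the use of scattered sets in Lemma 3 goes back to work on preservation theorems [1].

Dreier and Rossmanith [9] maximize first-order counting terms on classes of bounded expansion. Combined with [24] and the $O(n^4)$-time sparsification of Dreier, Gajarský and Pilipczuk [6], this already gives a uniform exponent for $d$-Clique on those classes. The extension of [9] to nowhere dense classes in [8] is limited to quantifier-free formulas, which cannot express distances. The two structural properties behind (4) are due to Fabiański et al. [13] and to Nešetřil et al. [24]; the latter paper derives from them a constant-factor approximation in time $O(nm)$ for bounded expansion. Sampling from a large cluster is a familiar device; see, for example, [17].

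## 2 Preliminaries

**Graph Terminology.** Graphs are finite and simple. We write $N[v]$ for the closed neighborhood of $v$, $\omega(H)$ for the clique number, and $\|H\|=|V(H)|+|E(H)|$. A *$d$-club* is a nonempty set that induces a subgraph of diameter at most $d$. The *coloring number* $\mathrm{col}(H)$ is the least $k$ such that, in some vertex ordering, every vertex has at most $k-1$ later neighbors. Such an ordering can be computed in linear time [20].

A set is *$r$-scattered* in a graph if its vertices are pairwise at distance greater than $2r$. Thus every vertex of the graph is within distance $r$ of at most one member of the set.

**Sparse Classes.** A *$({\le}p)$-subdivision* of $J$ is obtained by replacing the edges of $J$ with internally disjoint paths of length at most $p$. For a class $\mathcal C$, let $\mathcal C_p$ consist of the graphs $J$ that have a $({\le}p)$-subdivision as a subgraph of a member of $\mathcal C$. The class $\mathcal C$ is *nowhere dense* if every $\mathcal C_p$ omits some complete graph. It has *bounded expansion* if the minimum degree is bounded on every $\mathcal C_p$. Both properties survive closing $\mathcal C$ under subgraphs, so in the positive results we assume that $\mathcal C$ is subgraph-closed.

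Given a vertex ordering, $v$ is *weakly $r$-reachable* from $u$ if $v$ is the smallest vertex on some $u$–$v$ path of length at most $r$. The number $\mathrm{wcol}_r(G)$ is the minimum, over all orderings, of the largest number of vertices weakly $r$-reachable from a single vertex. We use three known facts.

**Fact A** ([22, 23]). *For every nowhere dense class $\mathcal C$ and every $r$, there are $s\in\mathbb N$ and $\nu:\mathbb N\to\mathbb N$ with the following property. If $G\in\mathcal C$, $A\subseteq V(G)$ and $|A|\ge \nu(a)$, then there is a set $X$ of at most $s$ vertices such that some $a$ vertices of $A\setminus X$ are $r$-scattered in $G-X$.*

**Fact B** ([22, 27]). *Fix $r$ and $\varepsilon>0$. Then $\mathrm{wcol}_r(G)=O(|V(G)|^{\varepsilon})$ on every nowhere dense class, and $\mathrm{wcol}_r(G)=O(1)$ on every class of bounded expansion.*

**Fact C** ([10, 22]). *If a subgraph-closed class is not nowhere dense, then there is $L\ge1$ such that, for every graph $F$, the class contains the graph obtained from $F$ by replacing each edge with a path of length exactly $L$.*

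**Parameterized Complexity.** We follow the terminology of [4]. In Multicolored Clique, the input is a graph $F$ whose vertices are partitioned into independent sets $V_1,\dots,V_k$, and the question is whether $F$ has a clique of size $k$. This problem is W[1]-hard parameterized by $k$ [4].

## 3 Finding a Club in a Sparse Graph

We first give the polynomial-time algorithm for $d$-Club. We then show that neither its dependence on $d$ nor its assumption on the class can be removed.

### 3.1 $d$-Club for Fixed $d$

A first-order formula is *positive* if it is built from atoms $x=y$ and $E(x,y)$ using $\wedge$, $\vee$, $\exists$ and $\forall$. Its *rank* is the nesting depth of its quantifiers. For a sentence $\varphi$, a *$\varphi$-set* of $G$ is a nonempty set $S$ with $G[S]\models\varphi$. The $d$-clubs are the $\varphi$-sets of the positive sentence
$$\forall x_0\,\forall x_d\,\exists x_1\cdots\exists x_{d-1}\ \bigwedge_{i=1}^{d}\bigl(x_{i-1}=x_i\vee E(x_{i-1},x_i)\bigr).$$
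We treat all positive sentences at once.

#### 3.1.1 Comparing Tuples

Let $\bar a$ and $\bar a'$ be tuples of equal length in graphs $G$ and $G'$. We write $(G,\bar a)\preceq_0(G',\bar a')$ if every equality and every edge between entries of $\bar a$ also holds between the corresponding entries of $\bar a'$. For $j\ge1$, we write $(G,\bar a)\preceq_j(G',\bar a')$ if $\preceq_0$ holds and, for every $b\in V(G)$, there is $b'\in V(G')$ with $(G,\bar ab)\preceq_{j-1}(G',\bar a'b')$.

The following properties are immediate by induction on $j$:

- The relation $\preceq_j$ is transitive and implies $\preceq_{j-1}$.
- It is preserved when the same coordinates are dropped, repeated or reordered on both sides.
- It holds when $G$ is a subgraph of $G'$ and $\bar a=\bar a'$.

The *$0$-type* of $(G,\bar a)$ records the equalities and edges among the entries of $\bar a$. The *$j$-type* consists of the $0$-type and the set of $(j-1)$-types of all $(G,\bar ab)$. The number of $j$-types is bounded in terms of $j$ and the length of the tuple. Tuples of the same $j$-type are related by $\preceq_j$ in both directions. Moreover, the definition of $(G,\bar a)\preceq_j(G',\bar a')$ depends on the left side only through its $j$-type $\theta$. We may thus write $\theta\preceq_j(G',\bar a')$, and for fixed $\theta$ this can be tested in polynomial time.

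The next lemma is a standard locality argument.

**Lemma 1.** *Let $Y$ be the set of entries of $\bar y$. Suppose that $(G,\bar y\bar a)\preceq_j(G',\bar y'\bar a')$ and $(G,\bar y\bar b)\preceq_j(G',\bar y'\bar b')$. Suppose also that, in $G-Y$, the entries of $\bar a$ outside $Y$ are at distance greater than $2^j$ from the entries of $\bar b$ outside $Y$. Then $(G,\bar y\bar a\bar b)\preceq_j(G',\bar y'\bar a'\bar b')$.*

*Proof.* Consider an equality or edge between an entry $a$ of $\bar a$ and an entry $b$ of $\bar b$. By the distance condition one of them lies in $Y$, say $a=y_i$. The first hypothesis gives $a'=y_i'$, and the second transfers the relation between $y_i$ and $b$. Hence $\preceq_0$ holds.

Let $j\ge1$ and $c\in V(G)$. Suppose that $c\in Y$, or that $c$ is at distance greater than $2^{j-1}$ in $G-Y$ from all entries of $\bar b$ outside $Y$. Then we choose $c'$ by the first hypothesis and apply induction to $\bar ac$ and $\bar b$. Otherwise $c$ is at distance greater than $2^{j-1}$ from all entries of $\bar a$ outside $Y$, and we argue symmetrically. ∎

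#### 3.1.2 Covering a Sparse Graph by Sunflowers

In our setting, a sunflower with core $Y$ is a set of vertices that have the same type over $Y$ and are scattered in $G-Y$. The following lemma is the counterpart of the representation by cores in [11]. Its proof also builds a search tree of bounded depth. Here, however, each sunflower needs more petals than there are vertices in all the cores together, so the required number of petals grows with the tree.

**Lemma 2.** *Let $\mathcal C$ be nowhere dense, $q\ge1$ and $R=2^q$. There is a constant $h$ such that every $G\in\mathcal C$ has a set $Z$ of at most $h$ vertices, listed as a tuple $\bar z$, with the following property. For every $v\in V(G)\setminus Z$ there is a set $P\subseteq V(G)\setminus Z$ of $q$ vertices that is $R$-scattered in $G-Z$ and satisfies $(G,\bar zu)\preceq_q(G,\bar zv)$ for all $u\in P$.*

*Proof.* We grow a rooted forest. Each node has a *core* $Y\subseteq V(G)$, listed as a tuple $\bar y$, and a set $A\subseteq V(G)\setminus Y$ such that $(G,\bar yv)$ has the same $q$-type for all $v\in A$. The roots have empty cores, and their sets partition $V(G)$ by $q$-type. At any time, $Z$ denotes the union of all cores in the forest.

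A leaf $(Y,A)$ is *ripe* if $A$ is empty or contains $|Z|+q$ vertices that are $R$-scattered in $G-Y$. While some leaf is not ripe, we expand it as described next.

Every non-root node will have a *center*. Along a branch $(Y_0,A_0),(Y_1,A_1),\dots$ with centers $c_1,c_2,\dots$, we maintain for $i\ge1$ that

- $c_i\in A_{i-1}$, $A_i\subseteq A_{i-1}$ and $Y_{i-1}\cup\{c_i\}\subseteq Y_i$; and
- every vertex of $A_i$ is within distance $2R$ of $c_i$ in $G-Y_{i-1}$.

To expand a leaf $(Y_{j-1},A_{j-1})$, choose a maximal set $I\subseteq A_{j-1}$ that is $R$-scattered in $G-Y_{j-1}$. Then $1\le|I|<|Z|+q$. For each $c_j\in I$, do the following.

1. For each $1\le i<j$, choose a path $Q_{i,j}$ of length at most $2R$ from $c_i$ to $c_j$ in $G-Y_{i-1}$. It exists because $c_j\in A_i$.
2. Let $Y_j$ consist of $Y_{j-1}$, $c_j$ and the vertices of these paths.
3. For each $q$-type over $Y_j$, create a child with center $c_j$ and core $Y_j$. Its set consists of the vertices of $A_{j-1}\setminus Y_j$ that have this type and lie within distance $2R$ of $c_j$ in $G-Y_{j-1}$. This set may be empty.

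By the maximality of $I$, each vertex of $A_{j-1}$ ends up in the core or the set of a child. Hence the sets of the leaves always cover $V(G)\setminus Z$.

*The depth is bounded.* Take $s$ and $\nu$ from Fact A for $r=R$, and let $\ell=\nu(2s+2)$. The centers on a branch are distinct, since $c_i\in Y_i$ and all later centers lie in $A_i$. Suppose that a branch has $\ell$ centers. Then some of them, with indices $i_1<\dots<i_{2s+2}$, are $R$-scattered in $G-X$ for a set $X$ of size at most $s$. Each of the $s+1$ paths $Q_{i_1,i_2},Q_{i_3,i_4},\dots$ must meet $X$. But these paths are disjoint: for $i<j<i'<j'$, the path $Q_{i,j}$ lies in $Y_j\subseteq Y_{i'-1}$, which $Q_{i',j'}$ avoids. This is a contradiction. So the depth is less than $\ell$, and every core has at most $(2R+1)\ell^2$ vertices.

*The number of expansions is bounded.* Since the cores have bounded size, so does the set of types over a core. The number of nodes added by an expansion is thus bounded in terms of the current size of the forest. Consequently, after $i$ expansions the forest has at most $g(i)$ nodes, where $g$ depends only on $\mathcal C$ and $q$.

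After each expansion, record the vector $(n_0,\dots,n_{\ell-1})$ that counts the leaves at each depth. These vectors decrease strictly in lexicographic order, and the entries of the $i$-th vector are at most $g(i)$. The sequences with these two properties form a finitely branching tree with no infinite branch. By König's lemma, their length is bounded. The process therefore stops with $|Z|\le h$, for a constant $h$ depending only on $\mathcal C$ and $q$.

*The final set $Z$ has the required property.* Let $v\notin Z$, and let $(Y,A)$ be a leaf with $v\in A$. This leaf is ripe, so $A$ contains $|Z|+q$ vertices that are $R$-scattered in $G-Y$. Each vertex of $Z\setminus Y$ is within distance $R$ of at most one of them. Hence some $q$ of them form a set $P$ at distance greater than $R$ from $Z\setminus Y$ in $G-Y$. In particular, $P$ avoids $Z$ and is $R$-scattered in $G-Z$.

For $u\in P$ we have $(G,\bar yu)\preceq_q(G,\bar yv)$, and trivially $(G,\bar y\bar z)\preceq_q(G,\bar y\bar z)$. Lemma 1 gives $(G,\bar zu)\preceq_q(G,\bar zv)$. ∎

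#### 3.1.3 Saturating a Solution

We now apply Lemma 2 to a solution rather than to the input graph. The next lemma says that a solution can absorb, all at once, any vertices that are at least as well connected to $Z$ as vertices it already contains.

**Lemma 3.** *Let $S\subseteq T\subseteq V(G)$, and let $\bar z$ be a tuple with the property of Lemma 2 in $G[S]$. Suppose that for every $v'\in T$ there is $v\in S$ with $(G[S],\bar zv)\preceq_q(G[T],\bar zv')$. Then every positive sentence of rank at most $q$ that holds in $G[S]$ also holds in $G[T]$.*

*Proof.* Write $G_0=G[S]$ and $G_1=G[T]$. We prove the following statement by induction on a positive formula $\psi(x_1,\dots,x_p)$:

> If $\psi$ has rank at most $j$, $p+j\le q$, $(G_0,\bar z\bar a)\preceq_j(G_1,\bar z\bar a')$ and $G_0\models\psi(\bar a)$, then $G_1\models\psi(\bar a')$.

The lemma is the case $p=0$, because $(G_0,\bar z)\preceq_q(G_1,\bar z)$.

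Atoms, conjunctions, disjunctions and existential quantifiers are handled by the definition of $\preceq_j$. Let $\psi=\forall x\,\chi$ and let $v'\in T$. It suffices to find $u\in S$ with
$$(G_0,\bar z\bar au)\preceq_{j-1}(G_1,\bar z\bar a'v'). \tag{1}$$
Indeed, $G_0\models\chi(\bar a,u)$, and induction then gives $G_1\models\chi(\bar a',v')$.

Choose $v\in S$ for $v'$ as in the hypothesis. If $v$ is an entry of $\bar z$, then $v'=v$, since equalities are preserved. In that case (1) holds for $u=v$ by repeating a coordinate.

Otherwise, take the set $P$ that Lemma 2 provides for $v$. Since $p<q$, some $u\in P$ is at distance greater than $R$ in $G_0-Z$ from all entries of $\bar a$ outside $Z$. We have
$$(G_0,\bar zu)\preceq_q(G_0,\bar zv)\preceq_q(G_1,\bar zv'),$$
and Lemma 1 yields (1). ∎

A maximal solution is therefore determined by $\bar z$ and by the types that it realizes over $\bar z$. It remains to recover the solution from these data.

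**Theorem 4.** *Let $\mathcal C$ be nowhere dense and let $\varphi$ be a positive sentence. Every graph in $\mathcal C$ has polynomially many inclusion-wise maximal $\varphi$-sets, and they can be listed in polynomial time.*

*Proof.* Let $q\ge1$ bound the rank of $\varphi$, and take $h$ from Lemma 2. Let $G\in\mathcal C$ have $n$ vertices. We try every tuple $\bar z$ of at most $h$ vertices and every set $\Theta$ of $q$-types of tuples of length $|\bar z|+1$. There are $O(n^h)$ choices.

For each choice, start with $T=V(G)$. As long as there is a vertex $v\in T$ such that no $\theta\in\Theta$ satisfies $\theta\preceq_q(G[T],\bar zv)$, delete $v$ from $T$. Abandon the choice if an entry of $\bar z$ is deleted. At the end, record $T$ if it is a $\varphi$-set. All of this takes polynomial time.

Let $S$ be any $\varphi$-set. Consider the tuple $\bar z$ that Lemma 2 gives for $G[S]\in\mathcal C$, and let $\Theta$ be the set of $q$-types of $(G[S],\bar zv)$ for $v\in S$. While $S\subseteq T$, every $v\in S$ satisfies $(G[S],\bar zv)\preceq_q(G[T],\bar zv)$. So no vertex of $S$ is ever deleted. The final set $T$ satisfies the hypothesis of Lemma 3, and hence it is a $\varphi$-set containing $S$.

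Thus every $\varphi$-set is contained in a recorded one. The maximal $\varphi$-sets are exactly the maximal recorded sets. ∎

**Corollary 5.** *For every nowhere dense class and every fixed $d$, all maximal $d$-clubs can be listed in polynomial time. In particular, $d$-Club is solvable in polynomial time, also with nonnegative vertex weights.*

Positivity cannot be dropped from Theorem 4. The sentence $\forall x\forall y\,\neg E(x,y)$ defines Independent Set, which is NP-hard on planar graphs.

### 3.2 $d$-Club Parameterized by $d$

We start with a general construction. Let $\Gamma$ be a graph in which each vertex has one of $\kappa\ge2$ *kinds*, and let some pairs of distinct kinds be declared *hostile*. Put $L=\kappa^2$ and $d=2L+1$. We extend $\Gamma$ to a graph $G$ as follows.

- Add a vertex $o$.
- For every non-hostile pair $\{\sigma,\tau\}$ of kinds, with $\sigma=\tau$ allowed, add a *hub* adjacent to $o$.
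- Join this hub to each vertex of kind $\sigma$ or $\tau$ by a new path of length $L$, called a *connector*.

There are at most $L$ hubs. Two vertices of $\Gamma$ are joined to a common hub exactly when their kinds are not hostile.

Call $S\subseteq V(\Gamma)$ *coherent* if every two vertices of $S$ with hostile kinds satisfy at least one of the following conditions:

- **(C1)** They are at distance at most $d$ in $\Gamma[S]$.
- **(C2)** One of them has a neighbor in $\Gamma[S]$ whose kind is not hostile to the kind of the other.

**Lemma 6.** *Let $O=V(G)\setminus V(\Gamma)$. The maximum size of a $d$-club of $G$ equals $|O|$ plus the maximum size of a coherent set.*

*Proof.* Let $S\subseteq V(\Gamma)$. In $G[S\cup O]$, the vertices of $O$ are within distance $L$ of $o$, and those of $S$ are within distance $L+1$. So only pairs inside $S$ can be at distance greater than $d$. In particular, adding $O$ to a $d$-club gives a $d$-club. It remains to show that $S\cup O$ is a $d$-club if and only if $S$ is coherent.

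Two vertices of $S$ with non-hostile kinds are within distance $2L$. For hostile kinds, each of (C1) and (C2) gives distance at most $d$.

Conversely, consider a path of length at most $2L+1$ between two vertices of $S$ with hostile kinds. If it stays in $\Gamma[S]$, then (C1) holds. Otherwise it traverses one whole connector to leave $\Gamma$ and another to return. Hubs are pairwise nonadjacent, so the two connectors end at the same hub. The path has at most one further edge, which lies in $\Gamma[S]$. This gives (C2). ∎

Now let $F$, with parts $V_1,\dots,V_k$, be an instance of Multicolored Clique with $n$ vertices and $k\ge3$. We use $\kappa=12k+6$ kinds, so $d$ depends only on $k$. Let $M$ be the least integer with $M>\max\{n,d\}$ and $M\equiv2\pmod3$.

For $i<j$, direct the edges between $V_i$ and $V_j$ towards $V_j$, except that the edges between $V_1$ and $V_k$ are directed towards $V_1$. Replace every edge $u\to v$ with a *wire* $u=w_0,w_1,\dots,w_{M+1}=v$. Let $B$ be the number of vertices of the resulting graph.

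The kind of each of these vertices consists of a *phase* and a *label*. The vertices of $F$ have phase $0$, and $w_j$ has phase $j\bmod 3$; this is consistent because $3$ divides $M+1$. A vertex at distance $a\le3$ from a vertex of $V_i$ has label $(i,a)$. All other vertices have label $*$.

To obtain $\Gamma$, add $B$ isolated vertices of each of three further kinds $\pi_0,\pi_1,\pi_2$. We call them *probes*. The hostile pairs are the following:

- $\pi_b$ is hostile to every non-probe kind whose phase differs from $b$.
- A kind with label $(i,a)$ is hostile to every kind with label $(i,a')$, where $a'\ne a$.

**Lemma 7.** *$F$ has a clique of size $k$ if and only if $\Gamma$ has a coherent set of size at least $3B+\binom k2M+k$.*

*Proof.* Given a clique of size $k$, let $S$ consist of all probes and the wires between clique vertices, including their ends. This set has the stated size. Every clique vertex has an outgoing and an incoming wire in $S$. Hence every non-probe vertex of $S$ sees all three phases in its closed neighborhood in $\Gamma[S]$. So (C2) holds for the hostile pairs that involve a probe. The vertices of $S$ with a label $(i,\cdot)$ lie within distance $3$ in $\Gamma[S]$ of the clique vertex in $V_i$. So (C1) holds for the other hostile pairs.

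Conversely, let $S$ be coherent and of at least the stated size. Since $|S|>3B$, it contains a probe of each kind. Probes are isolated in $\Gamma$. Therefore an interior wire vertex in $S$ needs neighbors in $S$ of both other phases; that is, it needs both of its neighbors. It follows that each wire either has no interior vertex in $S$ or is *complete*, meaning that it lies in $S$ together with its ends. As $n<M$, at least $\binom k2$ wires are complete.

Suppose that two distinct vertices $u,u'\in V_i$ are ends of complete wires. Let $y\in S$ be at distance $2$ from $u$ on such a wire. Then $y$ and $u'$ have the hostile labels $(i,2)$ and $(i,0)$. Their distance in $\Gamma$ is at least $2M>d$, so (C1) fails. The neighbors of $u'$ have label $(i,1)$, and those of $y$ have labels $(i,1)$ and $(i,3)$. So (C2) fails too, a contradiction.

Hence the complete wires correspond to at least $\binom k2$ edges of $F$ on at most $k$ vertices, which form a clique of size $k$. ∎

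**Lemma 8.** *The class of all graphs $G$ constructed in this way has bounded expansion.*

*Proof.* Suppose that $G$ contains a $({\le}p)$-subdivision of a graph $J$ of minimum degree at least $p+4$. We first find a subgraph $J'$ of $J$ whose subdivision lies in $\Gamma$ and whose minimum degree satisfies $\delta(J')\ge\delta(J)-p-1\ge3$.

If $L\le p$, delete $o$ and the hubs. Each of these at most $p+1$ deletions destroys at most one vertex or one edge of $J$; let $J'$ be what remains. What remains of $G$ is $\Gamma$ with pendant paths, which the subdivision of $J'$ cannot use.

If $L>p$, let $J'=J$. No branch vertex is interior to a connector, and connectors are too long to be traversed. Without its connectors, $G$ is the disjoint union of $\Gamma$ and a star, so again the subdivision lies in $\Gamma$.

In both cases, the branch vertices of $J'$ have degree at least $3$ in $\Gamma$ and are thus vertices of $F$. These are pairwise at distance greater than $n$ in $\Gamma$. Hence $p>n\ge|V(J')|>\delta(J')$, and so $\delta(J)\le2p$. ∎

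The construction takes polynomial time, and $d=O(k^2)$. Lemmas 6–8 give the following.

**Theorem 9.** *There is a class of bounded expansion on which $d$-Club is W[1]-hard parameterized by $d$.*

### 3.3 Beyond Nowhere Dense Classes

The next result applies to both problems.

**Theorem 10.** *If a subgraph-closed class $\mathcal C$ is not nowhere dense, then there is $d$ such that $d$-Club and $d$-Clique are NP-hard on $\mathcal C$.*

*Proof.* Take $L$ from Fact C and let $d=4L-1$. Given an instance $F$ of Clique, add a vertex $o$ adjacent to all of $V(F)$. Then attach a pendant vertex, called a *tip*, to each vertex of $F$. Replacing every edge with a path of length $L$ gives a graph $G\in\mathcal C$.

The tips are at distance $2L$ from $o$, and all other vertices are within distance $2L-1$ of $o$. So only two tips can be at distance greater than $d$. The tips of $u$ and $v$ are at distance $3L\le d$ if $uv\in E(F)$, and at distance $4L>d$ otherwise. Tips are leaves, so deleting some of them changes no other distance. For both problems, the optimum is therefore $\omega(F)$ plus the number of vertices that are not tips. ∎

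## 4 Finding a $d$-Clique in a Sparse Graph

We now turn to the second step of the method. We isolate the two properties of graph powers that it needs, and solve Maximum Clique on all graphs that have them.

### 4.1 Tame Graphs

A *semi-ladder* of order $\ell$ in $H$ consists of vertices $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$ such that $b_i\notin N[a_i]$ for all $i$, and $b_j\in N[a_i]$ whenever $i<j$. For $t,c\ge1$, we call $H$ *$(t,c)$-tame* if

- it has no semi-ladder of order greater than $t$; and
- $\mathrm{col}(H')\le c\cdot\omega(H')$ for every nonempty induced subgraph $H'$.

Tameness passes to induced subgraphs. The next lemma is essentially contained in [13, 24]. We include the proof because we need $c$ to be bounded in terms of $H$ rather than $G$.

**Lemma 11.** *Fix a nowhere dense class $\mathcal C$, an integer $d$ and $\varepsilon>0$. Every $n$-vertex induced subgraph $H$ of a power $G^d$ with $G\in\mathcal C$ is $(t,c)$-tame, where $t$ depends only on $\mathcal C$ and $d$, and $c=O(n^\varepsilon)$. If $\mathcal C$ has bounded expansion, then $c=O(1)$.*

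*Proof.* Take $s$ and $\nu$ from Fact A for $r=d$. Suppose that $H$ has a semi-ladder of order $\nu(2(d+2)^s+1)$. The vertices $a_i$ are distinct, so more than $2(d+2)^s$ of them are $d$-scattered in $G-X$ for some $X$ with $|X|\le s$. Three of these, $a_i,a_j,a_l$ with $i<j<l$, have the same distances in $G$ to the vertices of $X$, where distances are truncated at $d+1$.

In $G$ there are paths of length at most $d$ from $b_l$ to $a_i$ and to $a_j$. By scatteredness, one of them meets $X$. Then $b_l$ is also within distance $d$ of $a_l$, a contradiction.

To bound $c$, replace $G$ by its subgraph consisting of $V(H)$ and one shortest path for each edge of $H$. This subgraph has at most $(d+1)n^2$ vertices and still defines $H$. Let $c=\mathrm{wcol}_{2d}(G)$, which is bounded as claimed by Fact B, and fix an ordering that attains it.

Let $\mu(u)$ be the smallest vertex within distance $\lfloor d/2\rfloor$ of $u$. Vertices of $H$ with the same value of $\mu$ form a clique. In an induced subgraph $H'$, choose $u$ with $\mu(u)$ largest, and let $v\in N_{H'}[u]$. There is a walk of length at most $2d$ from $\mu(u)$ through $u$ and $v$ to $\mu(v)$ that stays within distance $\lfloor d/2\rfloor$ of $\{u,v\}$. Its smallest vertex is $\mu(v)$, so $\mu(v)$ is weakly $2d$-reachable from $\mu(u)$.

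Hence $N_{H'}[u]$ is covered by $c$ cliques and has at most $c\cdot\omega(H')$ vertices. Removing such vertices one at a time shows that $\mathrm{col}(H')\le c\cdot\omega(H')$. ∎

### 4.2 Maximum Clique Parameterized by $t+c$

#### 4.2.1 The Recursion

Both of our algorithms use the following recursion on a graph $H$.

1. Let $U$ be the set of vertices $u$ with $N[u]=V(H)$, and let $H'=H-U$. If $H'$ is empty, return $U$.
2. Compute $k=\mathrm{col}(H')$ and a corresponding ordering. Select a set $X\subseteq V(H')$.
3. For each $x\in X$, recurse on the subgraph $H_x$ induced by $N_{H'}[x]$. Return $U$ together with the largest clique found.

The output is always a clique. It is a maximum clique if some $x\in X$ lies in a maximum clique of $H'$ and the call on $H_x$ is answered optimally. We define the *cost* of $x$ as $\gamma(x)=k\,|N_{H'}[x]|$.

**Lemma 12.** *On a $(t,c)$-tame graph, Step 2 is reached only at recursion depths $0,\dots,t-1$. Moreover, $\|H_x\|\le\gamma(x)$, the graph $H_x$ can be built in time $O(\gamma(x))$, and $\sum_{x\in V(H')}\gamma(x)\le2k\|H\|$.*

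*Proof.* Consider nested calls on graphs $H_0,H_1,\dots$ that all reach Step 2. Let $a_i$ be the vertex on which the call on $H_{i-1}$ recurses; in the last call, take any vertex of $H'$. Since $a_i\notin U$, there is $b_i\in V(H_{i-1})\setminus N[a_i]$. For $j>i$ we have $b_j\in V(H_i)\subseteq N[a_i]$. These vertices form a semi-ladder, so there are at most $t$ such calls.

The graph $H_x$ is found by scanning the at most $k-1$ later neighbors of each of its vertices, which also bounds its size. Finally, $\sum_x|N_{H'}[x]|\le2\|H'\|$. ∎

A maximum clique of $H'$ has at least $k/c$ vertices, so a random sample of density about $c/k$ is likely to meet it. The factor $k$ then cancels against the one in Lemma 12.

**Theorem 13.** *Given $t$, $c$ and a $(t,c)$-tame graph with $n$ vertices and $m$ edges, a maximum clique can be found with probability at least $2/3$ in expected time $O\bigl((2c\ln(3t))^t(n+m)\bigr)$.*

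*Proof.* Let $\beta=c\ln(3t)$. Put each vertex of $H'$ into $X$ independently with probability $\min\{1,\beta/k\}$. A fixed maximum clique of $H'$ is missed with probability at most $e^{-\beta/c}=1/(3t)$. Success requires this not to happen along one branch, on which there are at most $t$ selections. So the failure probability is at most $1/3$.

By Lemma 12, the expected cost of $X$ is at most $2\beta\|H\|$. The expected total size of the graphs at depth $i$ is therefore at most $(2\beta)^i(n+m)$. The running time is linear in the sum of these bounds over $i\le t$. ∎

#### 4.2.2 Harvesting Popular Cores

To choose $X$ deterministically, we compute a small family of large sets such that every large maximal clique contains one of them. These sets play the role of the popular cores of [11]. In contrast to that setting, they are extracted from the graph alone.

Let $0<\eta\le1$. For $v\in V(H')$, let $N^+[v]$ consist of $v$ and its later neighbors in $H'$, so that $|N^+[v]|\le k$. For every $v$ with $|N^+[v]|\ge\eta k$, we build a tree of vertex sets with root $D_0=N^+[v]$.

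To find the children of a node $D$, go through the vertices $a\in D_0$ with $D\not\subseteq N[a]$. Let $D'$ be the set of vertices of $D\cap N[a]$ that lie in no earlier child of $D$. If $|D'|\ge\eta|D|$, make $D'$ a child of $D$.

We call the nodes of these trees *cores*. Let $\tau$ be one more than the largest depth of a core, and let $\tau=1$ if there are no cores.

**Lemma 14.** *Let $H'$ be $(t,c)$-tame.*

1. *We have $\tau\le t+1$, and every core has at least $\eta^\tau k$ vertices. The cores have total size at most $\tau\|H'\|$ and can be computed in time $O(\tau k\|H'\|)$.*
2. *Every maximal clique $K$ of $H'$ with $|K|>\tau\eta k$ contains a core.*

*Proof.* (1) Consider a branch $D_0,D_1,\dots$. Let $a_i$ be the vertex that created $D_i$, and choose $b_i\in D_{i-1}\setminus N[a_i]$. These vertices form a semi-ladder, so $\tau\le t+1$. A core at depth $j\le\tau-1$ has at least $\eta^{j+1}k$ vertices.

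The cores at one depth of one tree are disjoint, and $\sum_v|N^+[v]|=\|H'\|$. This bounds the total size. The adjacency matrix of $D_0$ can be built in time $O(k|D_0|)$, after which each node $D$ is processed in time $O(k|D|)$.

(2) Let $v$ be the first vertex of $K$. Then $K\subseteq D_0=N^+[v]$, and the tree for $v$ exists. Suppose that $K$ contains no core. We show that, for each $j\le\tau$, this tree has a node $D$ at depth $j$ with
$$|K\cap D|>(\tau-j)\,\eta\,|D|.$$
For $j=\tau$ this contradicts the definition of $\tau$.

The root satisfies the inequality for $j=0$. Let $D$ satisfy it for some $j<\tau$, and pick $b\in D\setminus K$. Since $K$ is maximal, some $a\in K\subseteq D_0$ has $b\notin N[a]$. So $a$ was considered when the children of $D$ were created. After that step, fewer than $\eta|D|$ vertices of $D\cap N[a]$ lay outside the children.

As $K\subseteq N[a]$, the children together contain more than $(\tau-j-1)\eta|D|\ge0$ vertices of $K$. They are disjoint subsets of $D$, so one of them satisfies the inequality for $j+1$. ∎

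It now suffices to hit all cores cheaply.

**Theorem 15.** *There is a deterministic algorithm that finds a maximum clique in any graph $H$. If $H$ is $(t,c)$-tame and has $n\ge2$ vertices and $m$ edges, the algorithm runs in time*
$$(2ct)^{O(t^2)}\,(\log n)^{O(t)}\,\omega(H)\,(n+m).$$
*It does not need to know $t$ or $c$.*

*Proof.* In each call we repeat the selection of $X$ and Step 3 for $\eta=\frac12,\frac14,\dots$. In each round we compute the cores. We let $X$ be the set, meeting all cores, that the greedy algorithm for weighted hitting set finds with respect to the costs $\gamma$. We stop as soon as a round finds a clique of $H'$ with more than $\tau\eta k$ vertices.

By induction, the recursive calls are answered optimally. If $\omega(H')>\tau\eta k$, then by Lemma 14 the set $X$ meets every maximum clique of $H'$. The round then finds a maximum clique, and we stop. Conversely, we can stop only if $\omega(H')>\tau\eta k$. This proves correctness.

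Since $\omega(H')\ge k/c$ and $\tau\le t+1$, we stop at the latest when $\eta<1/(c(t+1))$. Put $\lambda=2c(t+1)$. Then there are at most $\lambda$ rounds, and $\eta\ge1/\lambda$ in all of them.

Giving every vertex the value $1/(\eta^\tau k)$ yields a fractional hitting set of the cores. By Lemma 12, its cost is at most $2\lambda^{t+1}\|H\|$. For $N\ge1$ sets, the greedy algorithm loses a factor of at most $1+\ln N$ against any fractional solution [3], and here $\ln N=O(\log n)$. Summing over the rounds, the subproblems of a call on $H$ have total cost, and hence total size, $O(\lambda^{t+2}\log n)\,\|H\|$.

With a priority queue, the greedy algorithm runs in time $O(\tau\|H\|\log n)$. Apart from building and solving its subproblems, a call thus takes time $O(\lambda^2(k+\log n)\|H\|)$. Here $k$ is at most $c$ times the clique number of the input graph. Summing over the at most $t+1$ levels of the recursion gives the bound. ∎

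### 4.3 $d$-Clique Parameterized by $d$

In Lemma 11, the constant $t$ does not depend on $\varepsilon$. We may therefore apply the lemma with $\varepsilon$ divided by a sufficiently large multiple of $t^2$. Theorems 13 and 15 then give our final result.

**Theorem 16.** *Fix a nowhere dense class $\mathcal C$, an integer $d$ and $\varepsilon>0$. Let $H$ be an induced subgraph of $G^d$ for some $G\in\mathcal C$, with $n$ vertices and $m$ edges. Given only $H$, a maximum clique of $H$ can be found*

1. *deterministically in time $O(n^\varepsilon\omega(H)(n+m))$, by one algorithm that does not depend on $\mathcal C$, $d$ or $\varepsilon$; and*
2. *with probability at least $2/3$ in expected time $O(n^\varepsilon(n+m))$, which improves to $O(n+m)$ if $\mathcal C$ has bounded expansion.*

In particular, $d$-Clique is solvable in time $f(d)\cdot n^4$ on every nowhere dense class. The function $f$ is computable whenever the bounds in Facts A and B are computable for the class.

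## 5 Concluding Remarks

Assuming P ≠ NP, the subgraph-closed classes on which a largest cluster of any fixed diameter can be found in polynomial time are exactly the nowhere dense ones, under either notion of diameter. The two notions differ when $d$ is the parameter. For clubs, boundedly many cores describe the solution, but Theorem 9 shows that they cannot be harvested in fixed-parameter time unless FPT = W[1].

Three questions remain. First, the graphs in Theorem 9 contain arbitrarily large clique minors; is $d$-Club fixed-parameter tractable in $d$ on every proper minor-closed class? Second, the proof of Lemma 2 gives no useful bound on $h$, and it would be good to know the right exponent for $d$-Club on specific classes. Third, can the linear running time in Theorem 16 be achieved deterministically?
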